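\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\boldsymbol d}
\newcommand{\cdd}{\boldsymbol\delta}
\newcommand{\di}{\boldsymbol\iota}
\newcommand{\de}{\boldsymbol\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rel}{Re}
\DeclareMathOperator{\res}{\mathbf{res}}

\begin{document}

\title[The source operator for differential forms]
{A short proof of the conformal covariance of the source operator
for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential forms, conformal group, source operator,
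Rankin-Cohen brackets}
\subjclass[2020]{Primary 43A85. Secondary 58J70, 22E46, 58A10}

\begin{abstract}
Ben Sa\"id, Clerc and Koufany obtained Rankin-Cohen brackets for differential
forms on $\R^n$ from an explicit fourth order operator on $\R^n\times\R^n$. We
write this operator in terms of the exterior differential, the co-differential
and powers of distance functions, in such a way that its conformal covariance
can be read off factor by factor. The proof requires one short application of
the Leibniz rule and treats all values of the parameters at once. The relation
with the Knapp-Stein operators follows, with no use of the Fourier transform.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Rankin-Cohen brackets} have counterparts for the conformal group
$G={\rm SO}_0(1,n+1)$ of $\R^n$, found by Ovsienko and Redou \cite{or}.
Beckmann and Clerc \cite{bc} produced such brackets by iterating a covariant
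differential operator on $\R^n\times\R^n$, now called the \emph{source
operator}, and restricting the result to the diagonal. The method was carried
over to differential forms by Ben Sa\"id, Clerc and Koufany \cite{bck} and to
spinors by Clerc and Koufany \cite{ck}; see also the survey \cite{survey}.

The main result of \cite{bck} says that an explicit operator
$F^{k,\ell}_{\lambda,\mu}$ on forms of bidegree $(k,\ell)$ intertwines the
tensor products of principal series $\pi^k_\lambda\otimes\pi^\ell_\mu$ and
$\pi^k_{\lambda+1}\otimes\pi^\ell_{\mu+1}$, and hence gives rise to covariant
bi-differential operators. The proof starts from the Fourier transform of the
Riesz distributions on forms \cite{fo}. A long computation in two variables,
followed by a reduction to normal form, shows that the Knapp-Stein operators
turn $F^{k,\ell}_{\lambda,\mu}$ into a multiple of $\|x-y\|^2$. Covariance is
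then deduced from the intertwining property and the generic injectivity of
these operators.

Here we replace all these steps by one \emph{factorization identity} in one
variable $x\in\R^n$ (Theorem \ref{factor}). It expresses a second order operator
$D^k_\lambda(p)$, for $p(x)=\|x-z\|^2$, as a combination of two products of
$\dd$, $\cdd$ and powers of $p$. Each of $\dd$ and $\cdd$ is covariant for one
particular weight, and the powers of $p$ move a form to exactly that weight.
Thus $D^k_\lambda(p)$ is covariant. The source operator is obtained by inserting
the invariant kernel $\|x-y\|^2$ into $D^k_\lambda\otimes D^\ell_\mu$.

Two of the ideas involved are borrowed. First, $D^k_\lambda$ is an analog for
forms of the Thomas $D$-operator \cite{beg}, and a \emph{weight-shifting
operator} in the sense of Karateev, Kravchuk and Simmons-Duffin \cite{kks}.
Contracting two such operators placed at different points is a standard device
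in conformal field theory \cite{kks,bdjlp}; its link with the Knapp-Stein (or
shadow) transform is discussed for scalars in \cite[\S6.1]{bms}. In \cite{kks}
these operators are shown to exist for generic weights by the translation
principle, and their coefficients are found by solving an ansatz. Second, the
operators $\dd$ and $\cdd$ twisted by powers of a scale are used by Gover,
Latini and Waldron \cite[\S2.4]{glw}, and for functions and $p=x_n$ the shift
operator is known to come from the hyperbolic Laplacian
(see \cite[\S4.1]{fos} and \cite{jo}). What we add is the factorization
identity and its use to obtain together the explicit formula and the
covariance. No result of these papers is needed in the proofs.

Section 2 fixes the notation, and the factorization identity is proved in
Section 3. After recalling the principal series in Section 4, we prove the
covariance of the source operator in Section 5 (Theorem \ref{main}). The
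Knapp-Stein identity comes afterwards, in Section 6 (Theorem \ref{KS}). The
bi-differential operators are treated in Section 7 (Theorem \ref{bidiff}), which
does not depend on Section 6. These three statements are Theorems 6.3, 6.2 and
7.3 of the arXiv version of \cite{bck}, up to a misprint and a shift of
parameters which are explained in Remark \ref{convention}.

\section{Background on differential forms}

Let $\Lambda^k$ be the space of complex alternating $k$-forms on $\R^n$, with
$\Lambda^k=0$ unless $0\le k\le n$, and let $(\cdot,\cdot)$ be the
$\C$-bilinear extension of its Euclidean scalar product. A differential
$k$-form is a smooth $\Lambda^k$-valued function. A form of bidegree $(k,\ell)$
is a smooth function of $(x,y)\in\R^n\times\R^n$ with values in
$\Lambda^k\otimes\Lambda^\ell$.

We write $\de_j$ and $\di_j$ for the exterior and interior products by the
$j$-th basis vector, and we put
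\[
\de_x=\sum_j x_j\de_j,\qquad \di_x=\sum_j x_j\di_j,\qquad
\dd=\sum_j\de_j\partial_j,\qquad \cdd=-\sum_j\di_j\partial_j .
\]
The operators $\dd$ and $\cdd$ are formal transposes of each other for the
pairing $\int(\omega,\eta)\,dx$. On $k$-forms we have the standard relations
\begin{gather}
\di_x\de_x+\de_x\di_x=\|x\|^2,\qquad \sum_j\de_j\di_j=k,\qquad
\sum_j\di_j\de_j=n-k,\label{alg}\\
\dd\di_j+\di_j\dd=\partial_j,\qquad \cdd\de_j+\de_j\cdd=-\partial_j .
\label{cartan}
\end{gather}

Functions are identified with multiplication operators, and juxtaposition means
composition. The derivatives of a function $p$, viewed as coefficients, are
written in parentheses, as in $(\partial_jp)$ or $(\Delta p)$, where
$\Delta=\sum_j\partial_j^2$. Let $Q(x)=\|x\|^2$ and $Q_z(x)=\|x-z\|^2$. For
$s\in\C$, the Leibniz rule gives on $\R^n\setminus\{0\}$
\begin{equation}\label{leibniz}
\dd\,Q^s=Q^s\dd+2s\,Q^{s-1}\de_x,\qquad
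\cdd\,Q^s=Q^s\cdd-2s\,Q^{s-1}\di_x .
\end{equation}

\section{The factorization identity}

Fix $0\le k\le n$ and $\lambda\in\C$, and set
\begin{equation}\label{abc}
a=\lambda-k,\qquad b=\lambda-n+k,\qquad c=a+b+2,\qquad \gamma=(\lambda+1)abc .
\end{equation}
As in \cite[\S6]{bck}, consider the following operators on $k$-forms:
\begin{equation}\label{box}
\Box=b(a+1)\,\cdd\dd+a(b+1)\,\dd\cdd,\qquad
\nabla_j=b(a+1)\,\partial_j-a\,\de_j\cdd-b\,\dd\di_j .
\end{equation}
Let $V$ be the space of polynomials spanned by $1,x_1,\dots,x_n$ and $Q$.
Differentiating in $z$, we see that the $Q_z$ span $V$ when $z$ runs through any
nonempty open set. For $p\in V$ define
\begin{equation}\label{D}
D^k_\lambda(p)=p\,\Box-c\sum_{j=1}^n(\partial_jp)\,\nabla_j
-\frac{\gamma}{n}\,(\Delta p).
\end{equation}
This operator has polynomial coefficients and depends linearly on $p$.

\begin{theorem}\label{factor}
Let $p=tQ_z$ with $t>0$ and $z\in\R^n$. Then, on $\R^n\setminus\{z\}$,
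\begin{equation}\label{fact}
D^k_\lambda(p)=b(a+1)\,S(p)+a(b+1)\,T(p),
\end{equation}
where
\[
S(p)=p^{-b-1}\,\cdd\,p^{\,b-a+2}\,\dd\,p^{\,a},\qquad
T(p)=p^{-a-1}\,\dd\,p^{\,a-b+2}\,\cdd\,p^{\,b}.
\]
\end{theorem}

\begin{proof}
Both sides are homogeneous of degree one in $p$ and compatible with
translations, so we may take $p=Q$. Applying \eqref{leibniz} twice, we get
\begin{align*}
S(Q)&=Q\,\cdd\dd-2(b+2)\,\di_x\dd+2a\,\cdd\de_x-4a(b+1)\,Q^{-1}\di_x\de_x,\\
T(Q)&=Q\,\dd\cdd+2(a+2)\,\de_x\cdd-2b\,\dd\di_x-4b(a+1)\,Q^{-1}\de_x\di_x .
\end{align*}
In the combination \eqref{fact}, the two terms containing $Q^{-1}$ add up to the
constant $-4ab(a+1)(b+1)$, by \eqref{alg}. Put $E=\sum_jx_j\partial_j$ and
$U=\sum_jx_j\dd\di_j$. By \eqref{alg} and \eqref{cartan},
\[
\di_x\dd=E-U,\qquad \dd\di_x=U+k,\qquad \cdd\de_x=-E-\de_x\cdd-(n-k).
\]
Since $(a+2)(b+1)-b(a+1)=(a+1)(b+2)-a(b+1)=c$, the right-hand side of
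\eqref{fact} becomes
\begin{multline*}
Q\,\Box-2c\,\bigl(b(a+1)E-a\,\de_x\cdd-b\,U\bigr)\\
-2ab\,\bigl((a+1)(n-k+b+1)+(b+1)(k+a+1)\bigr).
\end{multline*}
As $n-k+b=k+a=\lambda$, this equals
$Q\,\Box-2c\sum_jx_j\nabla_j-2\gamma=D^k_\lambda(Q)$.
\end{proof}

\section{The conformal group and its principal series on differential forms}

Let $\widetilde G$ be the M\"obius group of $\R^n$, generated by the Euclidean
similarities and the inversion $w(x)=x/\|x\|^2$. Its identity component is
$G={\rm SO}_0(1,n+1)$. Each $g\in\widetilde G$ is defined outside at most one
point of $\R^n$, and its differential at $x$ has the form $\Omega(g,x)\,r(g,x)$
with $\Omega(g,x)>0$ and $r(g,x)\in{\rm O}(n)$. The classical formula
\begin{equation}\label{dist}
\|g(x)-g(y)\|^2=\Omega(g,x)\,\Omega(g,y)\,\|x-y\|^2
\end{equation}
is immediate for the generators and is stable under composition.

Let $\sigma_k$ be the natural representation of ${\rm O}(n)$ on $\Lambda^k$. For
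$\lambda\in\C$, the principal series acts on $k$-forms by
\begin{equation}\label{pi}
\pi^k_\lambda(g)\omega\,(x)=\Omega(g^{-1},x)^{\lambda}\,
\sigma_k\bigl(r(g^{-1},x)\bigr)^{-1}\omega\bigl(g^{-1}(x)\bigr).
\end{equation}
In other words $\pi^k_\lambda(g)$ is the pull-back by $g^{-1}$, multiplied by
$\Omega(g^{-1},\cdot)^{\lambda-k}$. Identities involving $\pi^k_\lambda(g)$ are
understood pointwise, wherever both sides are defined. For a function $p$ we
abbreviate $\pi^0_{-1}(g)p$ to $g\cdot p$. If $g$ is defined at $z$, then
\eqref{dist} reads
\begin{equation}\label{gQ}
g\cdot Q_z=\Omega(g,z)^{-1}Q_{g(z)} .
\end{equation}
In particular $V$ is stable under $\widetilde G$.

\begin{lemma}\label{rules}
Let $g\in\widetilde G$, $s\in\C$, and let $p$ be a positive smooth function on
an open subset of $\R^n$. Then
\begin{align*}
\pi^k_{\lambda-s}(g)\,p^s&=(g\cdot p)^s\,\pi^k_\lambda(g),\\
\pi^{k+1}_{k+1}(g)\,\dd&=\dd\,\pi^k_k(g),\\
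\pi^{k-1}_{n-k+1}(g)\,\cdd&=\cdd\,\pi^k_{n-k}(g).
\end{align*}
\end{lemma}

\begin{proof}
The first relation is clear from \eqref{pi}. The second says that $\dd$ commutes
with pull-backs. The Jacobian of $g$ has absolute value $\Omega(g,\cdot)^n$, so
the transpose of $\pi^k_\lambda(g^{-1})$ is $\pi^k_{n-\lambda}(g)$. Hence the
third relation is the transpose of the second, taken for $g^{-1}$ and in degree
$k-1$.
\end{proof}

\section{Covariance of the source operator}

We begin with one variable.

\begin{proposition}\label{covD}
For all $\lambda\in\C$, $p\in V$ and $g\in\widetilde G$,
\[
\pi^k_{\lambda+1}(g)\,D^k_\lambda(p)=D^k_\lambda(g\cdot p)\,\pi^k_\lambda(g).
\]
\end{proposition}

\begin{proof}
By linearity we may assume that $p=Q_z$, with $g$ defined at $z$. By \eqref{gQ},
Theorem \ref{factor} applies to both $p$ and $g\cdot p$. Since $b-a=2k-n$, the
factors of $S(p)$ and of $T(p)$ fit into the chains
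\begin{gather*}
\pi^k_\lambda\xrightarrow{\ p^{a}\ }\pi^k_k
\xrightarrow{\ \dd\ }\pi^{k+1}_{k+1}
\xrightarrow{\ p^{b-a+2}\ }\pi^{k+1}_{n-k-1}
\xrightarrow{\ \cdd\ }\pi^k_{n-k}
\xrightarrow{\ p^{-b-1}\ }\pi^k_{\lambda+1},\\
\pi^k_\lambda\xrightarrow{\ p^{b}\ }\pi^k_{n-k}
\xrightarrow{\ \cdd\ }\pi^{k-1}_{n-k+1}
\xrightarrow{\ p^{a-b+2}\ }\pi^{k-1}_{k-1}
\xrightarrow{\ \dd\ }\pi^k_{k}
\xrightarrow{\ p^{-a-1}\ }\pi^k_{\lambda+1},
\end{gather*}
in which every arrow is one of the relations of Lemma \ref{rules}. Therefore
$\pi^k_{\lambda+1}(g)S(p)=S(g\cdot p)\pi^k_\lambda(g)$, and likewise for $T$.
This proves the statement away from the point $g(z)$, and it holds there by
continuity.
\end{proof}

Now let also $0\le\ell\le n$ and $\mu\in\C$. A prime will indicate that an object
of \eqref{abc} or \eqref{box} is formed with $(\ell,\mu)$ in place of
$(k,\lambda)$. In a tensor product of operators, the first factor acts in $x$ and
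the second in $y$. The \emph{source operator} of \cite{bck} is
\begin{equation}\label{F}
\begin{aligned}
F^{k,\ell}_{\lambda,\mu}={}&16\,\|x-y\|^2\,\Box\otimes\Box'
-32\sum_{j=1}^n(x_j-y_j)
\bigl(c\,\nabla_j\otimes\Box'-c'\,\Box\otimes\nabla'_j\bigr)\\
&-32\,cc'\sum_{j=1}^n\nabla_j\otimes\nabla'_j
-32\,\gamma'\,\Box\otimes\Id-32\,\gamma\,\Id\otimes\Box' .
\end{aligned}
\end{equation}
Observe that $\|x-y\|^2=Q(x)-2\sum_jx_jy_j+Q(y)$ belongs to $V\otimes V$.

\begin{lemma}\label{split}
For every finite decomposition $\|x-y\|^2=\sum_ip_i(x)q_i(y)$ with
$p_i,q_i\in V$,
\[
F^{k,\ell}_{\lambda,\mu}=16\sum_iD^k_\lambda(p_i)\otimes D^\ell_\mu(q_i).
\]
\end{lemma}

\begin{proof}
Insert \eqref{D} in both factors. After summing over $i$, the coefficients are
$\Phi=\|x-y\|^2$ and its derivatives. We have
\[
\partial_{x_j}\Phi=-\partial_{y_j}\Phi=2(x_j-y_j),\qquad
\partial_{x_j}\partial_{y_h}\Phi=-2\delta_{jh},\qquad
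\Delta_x\Phi=\Delta_y\Phi=2n,
\]
and the derivatives of higher order vanish. This gives \eqref{F} term by term.
\end{proof}

\begin{theorem}\label{main}
For all $0\le k,\ell\le n$, all $\lambda,\mu\in\C$ and all $g\in\widetilde G$,
\[
\bigl(\pi^k_{\lambda+1}\otimes\pi^\ell_{\mu+1}\bigr)(g)\circ
F^{k,\ell}_{\lambda,\mu}
=F^{k,\ell}_{\lambda,\mu}\circ\bigl(\pi^k_\lambda\otimes\pi^\ell_\mu\bigr)(g).
\]
The same relation holds for the derived action of the Lie algebra of $G$.
\end{theorem}

\begin{proof}
Write $\|x-y\|^2=\sum_ip_i(x)q_i(y)$ with $p_i,q_i\in V$. By Lemma \ref{split}
and Proposition \ref{covD}, the left-hand side equals
\[
16\sum_i\bigl(D^k_\lambda(g\cdot p_i)\otimes D^\ell_\mu(g\cdot q_i)\bigr)
\circ\bigl(\pi^k_\lambda\otimes\pi^\ell_\mu\bigr)(g).
\]
By \eqref{dist} we have $\sum_i(g\cdot p_i)(x)\,(g\cdot q_i)(y)=\|x-y\|^2$, so
Lemma \ref{split} applies again and gives the right-hand side. For the last
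assertion, take $g=\exp(tX)$ and differentiate at $t=0$.
\end{proof}

\begin{remark}\label{convention}
Two points should be noted when comparing with the arXiv version of \cite{bck}.

(1) The last term of $\nabla_j$ is printed in \cite[\S6]{bck} with $\cdd\di_j$,
which would lower the degree by two. The intended term is $\dd\di_j$, as in
\cite[\S3]{bck}.

(2) Formula (5.1) of \cite{bck} multiplies the pull-back by $\Omega^\lambda$, and
so defines our $\pi^k_{\lambda+k}$, whereas the Knapp-Stein and source operators
of that paper are parametrized according to \eqref{pi}. If one keeps that formula,
the covariant operator is $F^{k,\ell}_{\lambda+k,\mu+\ell}$. This relabeling
cannot be avoided. Indeed, if $F^{k,\ell}_{\lambda,\mu}$ were covariant in both
conventions, it would commute with $\Omega(g,x)^k\Omega(g,y)^\ell$ for $g\in G$,
hence, by differentiating in $g$, with $kx_j+\ell y_j$. Its principal symbol would
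then be annihilated by all the $k\partial_{\xi_j}+\ell\partial_{\eta_j}$. For
generic $(\lambda,\mu)$ this symbol is nonzero and homogeneous of bidegree $(2,2)$
in $(\xi,\eta)$, which forces $k=\ell=0$.
\end{remark}

\section{The identity for the Knapp-Stein operators}

With the normalization of \cite{bck}, the Knapp-Stein operator $I^k_\lambda$ is
the convolution by $R_\lambda=C_\lambda K_\lambda$, where
\[
K_\lambda(x)=\|x\|^{2\lambda-2n-2}(\di_x\de_x-\de_x\di_x),\qquad
C_\lambda=\pi^{-n/2}\,2^{\,n+1-2\lambda}\,
\frac{\Gamma(n+1-\lambda)}{\Gamma(\lambda-\frac n2)} .
\]
The kernel $K_\lambda$ is even, takes symmetric values, and is locally integrable
for $\Rel\lambda>n/2$. Since $\|x\|^s$ extends to a meromorphic family of tempered
distributions on $\R^n$, $s\in\C$ (see \cite{gs}), the $I^k_\lambda$ form a
meromorphic family of continuous operators from Schwartz forms to tempered ones.

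The next statement is proved by integrating by parts, as is done for
weight-shifting operators in \cite{kks2}. Relations of this kind with $p=x_n$ are
the starting point of \cite{c,fos}.

\begin{proposition}\label{KS1}
For $p\in V$ we have, on Schwartz $k$-forms and meromorphically in $\lambda$,
\[
I^k_{\lambda+1}\,D^k_\lambda(p)=(a+1)(b+1)\;p\;I^k_\lambda .
\]
\end{proposition}

\begin{proof}
Let $\nu=n-1-\lambda$. Replacing $\lambda$ by $\nu$ changes $(a,b)$ into
$(-b-1,-a-1)$, and $\gamma$ into
\[
\gamma_\nu=(n-\lambda)(n-2\lambda)(a+1)(b+1).
\]
This substitution fixes the two coefficients in \eqref{fact}, and turns $S(p)$ and
$T(p)$ into their transposes. So the transpose of $D^k_\lambda(p)$ is $D^k_\nu(p)$
for $p=Q_z$, and by linearity for all $p\in V$.

For the inversion we have $\Omega(w,x)=\|x\|^{-2}$, and $r(w,x)$ is the reflection
in the hyperplane $x^\perp$. It acts on $\Lambda^k$ by $+1$ on $\ker\di_x$ and by
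$-1$ on $\ker\de_x$, that is, by $\|x\|^{-2}(\di_x\de_x-\de_x\di_x)$. Hence, for a
constant form $v$,
\[
K_{\lambda+1}v=\pi^k_\nu(w)v,\qquad K_\lambda v=\pi^k_{\nu+1}(w)v .
\]
The Laplacian of $(w\cdot p)(x)=\|x\|^2p(x/\|x\|^2)$ is $2n\,p(0)$, so \eqref{D}
gives $D^k_\nu(w\cdot p)v=-2\gamma_\nu\,p(0)\,v$. We apply $\pi^k_{\nu+1}(w)$ and
use Proposition \ref{covD}. As
$C_\lambda=2(n-\lambda)(2\lambda-n)\,C_{\lambda+1}$, we obtain on
$\R^n\setminus\{0\}$
\begin{equation}\label{BS}
D^k_\nu(p)\bigl(R_{\lambda+1}v\bigr)=(a+1)(b+1)\,p(0)\,R_\lambda v .
\end{equation}

Suppose that $\Rel\lambda>n$ and $\lambda\notin\mathbb Z$. Then $R_{\lambda+1}$ is
of class $C^2$ on $\R^n$, and its derivatives of order at most two have polynomial
growth. For a Schwartz form $\omega$ we may therefore integrate by parts, and
\eqref{BS} yields
\[
\int\bigl(D^k_\lambda(p)\omega,\,R_{\lambda+1}v\bigr)\,dx
=(a+1)(b+1)\,p(0)\int\bigl(\omega,\,R_\lambda v\bigr)\,dx .
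\]
This is the required identity at the origin. Translating $p$ and $\omega$ gives it
at every point, and analytic continuation removes the restriction on $\lambda$.
\end{proof}

For $p=1$, formula \eqref{BS} is the known Bernstein-Sato identity for the Riesz
distributions on forms (see \cite{fo} and \cite[\S2.3]{fos}).

\begin{theorem}\label{KS}
Let $\kappa=16(\lambda-k+1)(\lambda-n+k+1)(\mu-\ell+1)(\mu-n+\ell+1)$. On Schwartz
forms of bidegree $(k,\ell)$ we have, meromorphically in $(\lambda,\mu)$,
\[
\bigl(I^k_{\lambda+1}\otimes I^\ell_{\mu+1}\bigr)\circ F^{k,\ell}_{\lambda,\mu}
=\kappa\,\|x-y\|^2\,\bigl(I^k_\lambda\otimes I^\ell_\mu\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{split} and Proposition \ref{KS1}, both sides agree with
$\kappa\sum_i(p_iI^k_\lambda)\otimes(q_iI^\ell_\mu)$ on the forms
$\omega(x)\otimes\eta(y)$, which span a dense subspace.
\end{proof}

\section{The covariant bi-differential operators}

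Let $\Gamma$ be an ${\rm SO}(n)$-invariant subspace of
$\Lambda^k\otimes\Lambda^\ell$, for instance an irreducible one. Denote by
$\sigma_\Gamma$ the representation on $\Gamma$ and by ${\rm pr}_\Gamma$ the
orthogonal projection onto it. For $g\in G$ we have $r(g,x)\in{\rm SO}(n)$, so
formula \eqref{pi} with $\sigma_\Gamma$ in place of $\sigma_k$ defines an action
$\pi^\Gamma_\lambda$ of $G$ on $\Gamma$-valued functions. In the notation of
\cite{bck}, it is the noncompact model of
$\Ind_P^G(\sigma_\Gamma\otimes\chi_\lambda\otimes1)$. Put
$(\res_\Gamma\omega)(x)={\rm pr}_\Gamma\,\omega(x,x)$ and, for $m\ge1$,
\[
B^{k,\ell;\Gamma}_{\lambda,\mu;m}=\res_\Gamma\circ\,
F^{k,\ell}_{\lambda+m-1,\mu+m-1}\circ\dots\circ
F^{k,\ell}_{\lambda+1,\mu+1}\circ F^{k,\ell}_{\lambda,\mu}.
\]

\begin{theorem}\label{bidiff}
For all $\lambda,\mu\in\C$, $m\ge1$ and $g\in G$, the bi-differential operator
$B^{k,\ell;\Gamma}_{\lambda,\mu;m}$ satisfies
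\[
B^{k,\ell;\Gamma}_{\lambda,\mu;m}\circ
\bigl(\pi^k_\lambda\otimes\pi^\ell_\mu\bigr)(g)
=\pi^\Gamma_{\lambda+\mu+2m}(g)\circ B^{k,\ell;\Gamma}_{\lambda,\mu;m}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the product of the $m$ source operators intertwines
$\pi^k_\lambda\otimes\pi^\ell_\mu$ with
$\pi^k_{\lambda+m}\otimes\pi^\ell_{\mu+m}$. On the diagonal $x=y$, the two
multipliers given by \eqref{pi} combine into
\[
\Omega(g^{-1},x)^{\lambda+\mu+2m}\,
(\sigma_k\otimes\sigma_\ell)\bigl(r(g^{-1},x)\bigr)^{-1},
\]
which commutes with ${\rm pr}_\Gamma$ and restricts on $\Gamma$ to the multiplier
of $\pi^\Gamma_{\lambda+\mu+2m}(g)$.
\end{proof}

For example, let $k+\ell\le n$ and $m=1$, and project onto $\Lambda^{k+\ell}$ by the
wedge product. Setting $x=y$ in \eqref{F} gives the bracket of \cite[(7.1)]{bck}:
\[
\omega\otimes\eta\longmapsto-32\Bigl(\gamma'\,(\Box\omega)\wedge\eta
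+cc'\sum_{j=1}^n(\nabla_j\omega)\wedge(\nabla'_j\eta)
+\gamma\,\omega\wedge(\Box'\eta)\Bigr).
\]

\end{document}
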